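\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}[lema]{Proposition}
\newtheorem{teo}[lema]{Theorem}
\newtheorem{coro}[lema]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lema]{Definition}
\newtheorem{ques}[lema]{Question}
\theoremstyle{remark}
\newtheorem{obs}[lema]{Remark}

\newcommand{\lk}{\operatorname{lk}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathbb{F}_3}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Collapses, splittings and barycentric subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barmak and Minian strengthened a theorem of Welker by showing that the barycentric subdivision of a collapsible complex is $1$-collapsible. They left open whether a complex with non-evasive barycentric subdivision must be collapsible. We extend their theorem to a second move, the \textit{splitting}, and deduce that the answer is negative on every collapsible polyhedron of dimension at least three. Each such polyhedron has flag triangulations whose barycentric subdivision is $1$-collapsible and on which every discrete Morse function has a positive proportion of critical simplices. We also construct $3$-dimensional complexes whose barycentric subdivisions are non-evasive but not $1$-collapsible, and collapsible but evasive.
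\end{abstract}

\maketitle

\section{Introduction}

Collapsibility, in the sense of J.H.C. Whitehead \cite{Whi}, depends on the triangulation. Bing and Goodrick found triangulated balls which are not collapsible \cite{Bin,Goo}, and yet every PL ball becomes collapsible after sufficiently many barycentric subdivisions \cite{AB1}. The effect of a single subdivision is less well understood. V. Welker proved that the barycentric subdivision $K'$ of a collapsible complex $K$ is non-evasive \cite[Thm. 2.10]{Wel}. J.A. Barmak and E.G. Minian stratified the non-evasive complexes by the notion of \textit{$n$-collapsibility} and showed that $K'$ is in fact $1$-collapsible \cite{BM}. Thus
\begin{equation}\label{chain}
\begin{split}
K \text{ collapsible}\ &\Rightarrow\ K' \text{ $1$-collapsible}\\
&\Rightarrow\ K' \text{ non-evasive}\ \Rightarrow\ K' \text{ collapsible}.
\end{split}
\end{equation}
The last condition does not imply the first, as one sees by subdividing a Bing ball repeatedly. Whether the second or the third condition implies the first was left open in \cite[Remark 5.13]{BM}. The answer is affirmative if $K'$ is strong collapsible \cite{BM}, and M. Adamaszek showed that it is affirmative in dimension at most two \cite[Prop. 5.1]{Ada}.

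In this article we show that the conclusion of Barmak and Minian holds under a strictly weaker hypothesis, and we determine exactly where the converse fails. We introduce a move, the \textit{splitting}, which removes several vertices at once but keeps a cone over the link of each edge joining two of them. When the links of these vertices are strong collapsible, it induces a $1$-collapse of the barycentric subdivision. With this move we construct a non-collapsible $3$-ball whose barycentric subdivision is $1$-collapsible. Our main result, Theorem \ref{main}, says that every collapsible polyhedron of dimension $d\ge 3$ has triangulations of this kind. They can be chosen flag, and such that every discrete Morse function has a number of critical edges proportional to the total number of simplices. Consequently, the converse of Welker's theorem fails on a polyhedron if and only if the polyhedron is collapsible and has dimension at least three.

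Knots with few edges have served as obstructions to collapsibility since \cite{Bin,Goo}. Quantitative versions are due to Lickorish \cite{Lic} and, for discrete Morse functions, to Benedetti \cite{Ben}; see also \cite{BL}. We use a variant with local coefficients which counts only the \textit{vertices} of the knotted subcomplex, and we apply it to a graph with many more edges than vertices. Its edges are tangled in pairs by the granny tangle, whose relevant $3$-colouring appears in Krebes's paper \cite[Section 13]{Kre}, where it is credited to D. Silver.

In Section \ref{other} we use the same ball to show that the other two implications in \eqref{chain} cannot be reversed either, already in dimension three.

\section{Collapses and splittings}

All complexes are finite. We write $KL$ for the join, $K\smallsetminus v$ for the deletion of a vertex, and $\hat\sigma$ for the vertex of $K'$ given by a simplex $\sigma$. Two elementary facts will be used without mention. If $\lk_K(v)\searrow Y$, then $K\searrow (K\smallsetminus v)\cup vY$. A cone $vK$ collapses to $vY$ for every subcomplex $Y\subseteq K$.

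We recall some notions from \cite{BM}. A vertex is \textit{dominated} if its link is a cone. A complex is \textit{strong collapsible}, or \textit{$0$-collapsible}, if it can be reduced to a point by deleting dominated vertices. We write $K\searrow^{n+1}L$ if $L$ is obtained from $K$ by successively deleting vertices with $n$-collapsible links. When $L$ is a point, $K$ is called \textit{$(n+1)$-collapsible}. A complex is \textit{non-evasive} if it is $n$-collapsible for some $n$. Cones are strong collapsible, $n$-collapsible complexes are $(n+1)$-collapsible, and non-evasive complexes are collapsible.

\begin{teo}[Barmak--Minian \cite{BM}]\label{bm}\
\begin{enumerate}
\item[(a)] If $K\searrow L$, then $K'\searrow^1L'$.
\item[(b)] $K$ is strong collapsible if and only if $K'$ is.
\item[(c)] A join is strong collapsible if and only if one of its factors is.
\item[(d)] $K$ is strong collapsible if and only if $1_K$ is in the contiguity class of a constant map. Hence simplicial retracts of strong collapsible complexes are strong collapsible.
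\end{enumerate}
\end{teo}

These are Corollary 5.11, Theorem 4.15, Proposition 2.15 and a case of Corollary 2.12 in \cite{BM}.

\begin{defi}
Let $W$ be a set of vertices of $K$ such that no simplex has three vertices in $W$. The \textit{splitting} of $K$ at $W$ is the complex
\[
K_W=(K\smallsetminus W)\cup\bigcup_{\e}\hat\e\,\lk_K(\e),
\]
where $\e$ ranges over the edges with both ends in $W$, and each $\hat\e$ is a new vertex.
\end{defi}

The correspondence $\hat\e\rho\mapsto\e\rho$ identifies the face poset of $K_W$ with the poset of simplices of $K$ having zero or two vertices in $W$. In this way $(K_W)'$ is a full subcomplex of $K'$.

\begin{teo}\label{split}
If $\lk_K(w)'$ is $n$-collapsible for every $w\in W$, then $K'\searrow^{n+1}(K_W)'$.
\end{teo}
\begin{proof}
The vertices $\hat w$, $w\in W$, are pairwise non-adjacent in $K'$, and the link of $\hat w$ is isomorphic to $\lk_K(w)'$. Delete all of them. It remains to delete the vertices $\hat\sigma$ with $\sigma=w\rho$, where $w\in W$ and $\rho$ is non-empty and disjoint from $W$. We do so in order of increasing dimension. When the turn of $\sigma$ comes, its surviving proper faces are the faces of $\rho$. Hence the link of $\hat\sigma$ is a cone with apex $\hat\rho$.
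\end{proof}

For a single vertex this argument appears in \cite[Section 2.2]{AB2}. What matters here is that the vertices of $W$ may be adjacent. Together with Theorem \ref{bm}(a) and (b), we obtain an extension of the theorem of Barmak and Minian.

\begin{coro}\label{ext}
If $L$ is obtained from $K$ by a sequence of collapses and of splittings at sets of vertices with strong collapsible links, then $K'\searrow^1L'$.
\end{coro}

We will see that this hypothesis is strictly weaker than $K\searrow L$.

\section{Critical edges and local coefficients}

A discrete Morse function on $K$ gives a way of reducing $K$ to the empty complex by elementary collapses and removals of maximal simplices. The simplices removed in the second way are the \textit{critical} ones \cite{For}. A collapsible complex has such a reduction without critical edges.

We use cohomology with compact supports. For an open subset $O$ of a locally compact space $U$, and any local coefficients, there is an exact sequence
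\begin{equation}\label{les}
H^0_c(U-O)\to H^1_c(O)\to H^1_c(U)\to H^1_c(U-O)\to H^2_c(O).
\end{equation}

\begin{defi}
A \textit{marking} of $K$ consists of a subcomplex $\Gamma$ and a local system $\LL$ of one-dimensional $\FF$-vector spaces on $|K|-|\Gamma|$. We put
\[
h(K,\Gamma)=\dim H^1_c(|K|-|\Gamma|;\LL),
\]
and we denote by $f_0(\Gamma)$ the number of vertices of $\Gamma$.
\end{defi}

\begin{prop}\label{bound}
Every discrete Morse function on a marked complex has at least $h(K,\Gamma)-f_0(\Gamma)$ critical edges.
\end{prop}
\begin{proof}
Restrict the marking along the reduction. Each step removes a set $O$, open in the current complex, which consists of one or two open simplices. By \eqref{les}, $h$ drops by at most $\dim H^1_c(O-|\Gamma|;\LL)$.

A critical simplex contributes at most $1$, and only if it is an edge. Consider the collapse of a free face $\sigma$ of $\tau$. If $\sigma\notin\Gamma$, then $O-|\Gamma|=O$ is homeomorphic to a closed half-space, and its cohomology with compact supports vanishes. If $\tau\in\Gamma$, then $O-|\Gamma|$ is empty. In the remaining case $O-|\Gamma|$ is the open simplex $\tau$. It contributes $1$ if $\tau$ is an edge, in which case $\sigma$ is a vertex of $\Gamma$, and $0$ otherwise. At the end $h=0$.
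\end{proof}

\begin{lema}\label{glue}\
\begin{enumerate}
\item[(a)] Suppose that two marked complexes $(K_1,\Gamma_1)$ and $(K_2,\Gamma_2)$ meet in a simplex $\theta$ disjoint from $\Gamma_1$ and $\Gamma_2$. Then the local systems can be glued, and
\[
h(K_1\cup K_2,\Gamma_1\cup\Gamma_2)\ge h(K_1,\Gamma_1)+h(K_2,\Gamma_2).
\]
\item[(b)] Let $(K,\Gamma)$ be marked and let $\Xi$ be a contractible complex which meets $K$ in a contractible subcomplex $E$. If $\LL$ is constant on $|E|-|\Gamma|$ and we extend it by the constant system on $|\Xi|-|\Gamma|$, then $h(K\cup\Xi,\Gamma)=h(K,\Gamma)$.
\end{enumerate}
\end{lema}
\begin{proof}
Part (a) follows from the Mayer--Vietoris sequence for two closed subsets, since $H^1(\theta)=0$. For (b) apply \eqref{les} to $O=|\Xi|-|E|$, for which $H^*_c(O)=H^*(\Xi,E;\FF)=0$.
\end{proof}

\section{A tangled ball}\label{ball}

In this section everything is piecewise linear, and $X\ominus Y$ denotes the closure of $X-Y$.

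Let $Q$ be a disc with four disjoint small discs $\delta_1,\dots,\delta_4$ in a row in its interior. Put $P=Q\ominus\bigcup\delta_i$ and let $\gamma_1,\dots,\gamma_4$ be the standard loops around the $\delta_i$, based at a point $q\in\partial Q$. Let $s$ be the standard disc which contains $\delta_2$ and $\delta_3$ in its interior and misses $\delta_1,\delta_4,\gamma_1,\gamma_4$ and $\partial Q$. Its boundary is freely homotopic in $P$ to $\gamma_2\gamma_3$.

Let $\varphi$ be a homeomorphism of $Q$, fixed on $\partial Q$, which exchanges $\delta_1$ with $\delta_2$ by three half twists and $\delta_3$ with $\delta_4$ by three half twists. The disc $t=\varphi(s)$ contains $\delta_1,\delta_4$ and misses $\delta_2,\delta_3$. In $Q\times[0,5]$ we consider two disjoint tubes,
\begin{align*}
\text{the \textit{arch}}\quad&\big((\delta_2\cup\delta_3)\times[0,3]\big)\cup\big(s\times[3,4]\big),\\
\text{the \textit{cup}}\quad&\big((\delta_1\cup\delta_4)\times[2,5]\big)\cup\big(t\times[1,2]\big).
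\end{align*}
Let $M_0$ be the closure of their complement. It is homotopy equivalent to $P$ with two $2$-cells attached along $\partial s$ and $\partial t$. Each of these curves encloses two of the $\delta_i$. Hence there is a local system $\LL$ on $M_0$ with monodromy $-1$ along every $\gamma_i$.

\begin{lema}\label{tangle}
$H^1(M_0,\partial M_0;\LL)\neq0$.
\end{lema}
\begin{proof}
Define a homomorphism $\psi$ from the free group $\pi_1(P)$ to the affine group of $\FF$. It sends $\gamma_1,\gamma_4$ to the reflection $z\mapsto-z$, and $\gamma_2,\gamma_3$ to the reflection $z\mapsto1-z$. A half twist acts on the corresponding pair of images by $(g,g')\mapsto(gg'g^{-1},g)$, and this operation has order three on pairs of distinct reflections. Thus $\psi\varphi_*=\psi$. Since $\psi$ kills $\gamma_2\gamma_3$, it also kills $\varphi_*(\gamma_2\gamma_3)$, and so it factors through $\pi_1(M_0)$.

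The linear part of $\psi$ is the monodromy of $\LL$. Therefore $f(\gamma)=\psi(\gamma)(0)$ is a non-zero crossed homomorphism, that is, a non-zero element of $H^1(M_0,q;\LL)$. Here $q$ is placed at any level of the segment $q\times[0,5]$.

Let $Y=M_0\cap\partial(Q\times[0,5])$, a sphere with four holes. Its fundamental group is generated by $\gamma_1,\gamma_4$ at level $5$ and by $\varphi(\gamma_1),\varphi(\gamma_4)$ at level $0$. The first two loops miss $s$ and the other two miss $t$, so all of them slide vertically in $M_0$ into $P\times[2,3]$. Their images under $\psi$ fix $0$. Hence $f$ vanishes on $\pi_1(Y)$, and $H^1(M_0,Y;\LL)\ne0$.

Finally, $\partial M_0$ is obtained from $Y$ by attaching two annuli. The monodromy around them is $-1$, so these annuli and their boundary circles have zero cohomology. Thus $H^*(\partial M_0,Y;\LL)=0$, and the result follows.
\end{proof}

Let $G$ be the complete bipartite graph with $r$ vertices in each class. When we write an edge as $e=uv$, the vertex $u$ is in the first class. In the interior of a disc $D$ choose disjoint copies $Q_e$ of $Q$, one for each edge. In $Q_e$ denote the copies of $\delta_2,\delta_3$ by $a_e^u,a_e^v$, those of $\delta_1,\delta_4$ by $b_e^u,b_e^v$, and those of $s,t$ by $s_e,t_e$. From now on $a,b,s,t$ denote the unions of all the discs with that letter.

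Let $M$ be the closure of the complement of all arches and cups in $D\times[0,5]$. It consists of five \textit{layers}:
\begin{gather*}
(D\ominus a)\times[0,1],\quad (D\ominus(a\cup t))\times[1,2],\quad (D\ominus(a\cup b))\times[2,3],\\
(D\ominus(b\cup s))\times[3,4],\quad (D\ominus b)\times[4,5].
\end{gather*}
Choose pairwise disjoint discs $A_z^-$ in the interior of $D$, one for each vertex $z$ of $G$, such that $A_z^-$ contains all the discs $a_e^z$ in its interior. This is possible because a homeomorphism of $D$ can rearrange finitely many disjoint discs at will. In the same way choose pairwise disjoint discs $A_z^+$ containing the $b_e^z$.

Triangulate $D$ so that all these discs are subcomplexes. Then $M$ is a complex of prisms, and we triangulate it by its barycentric subdivision. A layer, if nothing is attached to it above its bottom, collapses simplicially to its bottom. Indeed, treat the prisms in order of decreasing dimension. The barycenter of the top face of a prism is dominated. After its deletion, the link of the barycenter of the prism is a point, an arc or a disc.

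Let $\Gamma$ be the disjoint union of two copies of $G$. The \textit{lower} copy has vertices $z^-$ and edges $e^-$, and the \textit{upper} copy has vertices $z^+$ and edges $e^+$. To the edges of $\Gamma$ we associate the circles
\[
C_{e^-}=\partial a_e^v\times\{0\},\qquad C_{e^+}=\partial b_e^v\times\{2\}\qquad(e=uv).
\]
To each vertex $w$ of $\Gamma$ we associate a surface $F_w\subseteq\partial M$. Begin with $(A_z^-\ominus a)\times\{0\}$ for $w=z^-$, and with $(A_z^+\ominus b)\times\{5\}$ for $w=z^+$. For every $e=uv$, add to $F_{u^-}$ the annulus in which the arch of $e$ meets $M$. The corresponding annulus of the cup is cut by $C_{e^+}$ into two annuli. Add $\partial b_e^v\times[2,5]$ to $F_{v^+}$, and add the other one to $F_{u^+}$.

Each $F_w$ is a disc with $r$ holes, bounded by the circles $C_\e$ with $w\in\e$. Two of these surfaces meet in $C_\e$ if their vertices span an edge $\e$, and are disjoint otherwise. Define
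\[
K=M\cup\bigcup_{w}wF_w\cup\bigcup_{\e}\e\, C_\e,
\]
where $w$ and $\e$ range over the vertices and edges of $\Gamma$. The link of $\e$ is $C_\e$. The link of $w$ is the disc $F_w\cup\bigcup w'C_{ww'}$.

\begin{prop}\label{isball}
$K$ is a flag PL $3$-ball, and it has a marking with $f_0(\Gamma)=4r$ and $h(K,\Gamma)\ge r^2$.
\end{prop}
\begin{proof}
Let $\Omega$ be the ball obtained from $D\times[0,5]$ by adding all the $A_z^-\times[-1,0]$ and $A_z^+\times[5,6]$. The discs $a_e^v\times\{0\}$ and $b_e^v\times\{2\}$ cut $\Omega\ominus M$ into balls $N_w$ with $N_w\cap M=F_w$. If we star $K$ at the edges of $\Gamma$, the star of $w$ becomes the cone over the disc $F_w\cup\bigcup\hat\e C_\e$. Extend the identity of $M$ by mapping each $\hat\e C_\e$ onto the cutting disc with the same boundary. A homeomorphism between discs in the boundaries of two $3$-balls extends to the balls \cite[Chapter 3]{RS}. So we can map the star of each $w$ onto $N_w$, and $|K|\cong\Omega$.

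A set of pairwise adjacent vertices has at most two elements in $\Gamma$, since $G$ is bipartite. The others span a simplex of $M$, because $M$ is a barycentric subdivision. For the same reason $F_w$ and $C_\e$ are full subcomplexes of $M$. It follows that $K$ is flag.

The space $U=|K|-|\Gamma|$ deformation retracts to $M$. In turn, $M$ is homotopy equivalent to $D\ominus(a\cup b)$ with $2$-cells attached along the curves $\partial s_e$ and $\partial t_e$. Let $\LL$ be the local system on $U$ with monodromy $-1$ around each of the discs in $a\cup b$. Let $O\subseteq U$ be the union of the interiors of the $r^2$ copies of $M_0$. It is open, and $\dim H^1_c(O;\LL)\ge r^2$ by Lemma \ref{tangle}. The set $U-O$ is connected and not compact, so $H^0_c(U-O;\LL)=0$. By \eqref{les}, $H^1_c(O;\LL)$ embeds in $H^1_c(U;\LL)$.
\end{proof}

Let $W$ be the set of upper vertices. The splitting $K_W$ consists of $M$, the cones $wF_w$ and joins $\e C_\e$ of the lower copy, and a disc $\hat\e C_\e$ for each upper edge $\e$. We call these discs \textit{plugs}. Fix a triangle $\theta$ in $(D\ominus\bigcup A^-_z)\times\{0\}$. It lies in $\partial K$ and is disjoint from $\Gamma$.

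\begin{prop}\label{collapse}
$K_W\searrow\theta$ and $K'\searrow^1\theta'$.
\end{prop}
\begin{proof}
We collapse $K_W$ from the top down.

\textit{Step 1.} Collapse the top layer to level $4$. For each $e=uv$ choose a triangle $\tau$ in the \textit{roof} $s_e\times\{4\}$. It is now a free face of $u^-\tau$, and we collapse this pair. In the original link of $u^-$, the annulus of the arch of $e$ together with $v^-C_{e^-}$ is a disc. This disc meets the rest of the link only in its boundary $\partial a_e^u\times\{0\}$. With $\tau$ removed it is an annulus, which collapses to that circle. Perform the corresponding collapse of the star of $u^-$. Then collapse the punctured roof to its boundary.

After doing this for all $e$, what remains consists of the four lower layers, the plugs and the cones $z^-\big((A_z^-\ominus a)\times\{0\}\big)$.

\textit{Step 2.} Collapse the next two layers, down to level $2$. The \textit{ceiling} $(t_e\ominus b)\times\{2\}$, together with its plug, is an annulus which meets the rest of the complex only in $\partial t_e\times\{2\}$. Remove the triangles of the ceiling, entering through an edge of $\partial b_e^u\times\{2\}$ and continuing through interior edges. Next collapse one edge of $C_{e^+}$ with its triangle in the plug. The link of the center of the plug is now a path. Collapse this link to any of its vertices, and remove the center with its last edge. What is left of the annulus is a graph which deformation retracts to $\partial t_e\times\{2\}$, and therefore collapses to it.

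\textit{Step 3.} Collapse the last two layers to level $0$. Then collapse each remaining cone to the cone with the same apex over $\partial A_z^-\times\{0\}$. The result is a triangulated disc containing $\theta$, and it collapses to $\theta$.

\smallskip
To prove the second assertion, let $w=z^+\in W$. Remove the triangles of $F_w$ from the link of $w$, entering through an edge of $\partial A_z^+\times\{5\}$ and continuing through interior edges of $F_w$. This collapses the link to a contractible complex $Y_w$, which is the union of a graph and the pairwise disjoint discs $w'C_{ww'}$. Shrinking these discs to points yields a tree. A leaf of this tree is either a vertex of degree one or a cone attached to the rest at one vertex of its base. In both cases it can be removed by deleting dominated vertices. By induction $Y_w$ is strong collapsible.

The corresponding collapses of $K$ remove only simplices with exactly one vertex in $W$. Hence they can be performed for all $w$ independently. They lead to a complex $K_0$ with $\lk_{K_0}(w)=Y_w$ and $(K_0)_W=K_W$. Now Corollary \ref{ext} gives $K'\searrow^1\theta'$.
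\end{proof}

From Propositions \ref{bound}, \ref{isball} and \ref{collapse} we deduce the following

\begin{teo}\label{three}
The barycentric subdivision of the flag $3$-ball $K$ is $1$-collapsible, but every discrete Morse function on $K$ has at least $r^2-4r$ critical edges. In particular $K$ is not collapsible if $r\ge5$.
\end{teo}

\section{Collapsible polyhedra}

Taking the product with an interval only doubles the number of vertices of $\Gamma$. This allows us to raise the dimension. We will use repeatedly that if $K_1\cap K_2$ is a simplex $\theta$ and $K_1'\searrow^1\theta'$, then $(K_1\cup K_2)'\searrow^1K_2'$. Indeed, the links of the deleted vertices lie in $K_1'$.

\begin{prop}\label{dball}
For every $d\ge3$ there is a marked flag PL $d$-ball $(B,\Gamma)$, with two distinct boundary facets $\theta,\theta^*$ disjoint from $\Gamma$, such that $B'\searrow^1\theta'$ and $h(B,\Gamma)>f_0(\Gamma)$.
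\end{prop}
\begin{proof}
Start with the ball of Section \ref{ball} for $r=2^{d-1}+1$, and let $\theta^*$ be another triangle chosen like $\theta$. We apply the following construction $d-3$ times.

Given $(B,\Gamma)$ and $\theta$, order the vertices of $B$. Triangulate $B\times I$ by the chains of pairs $(v,i)$, $i\in\{0,1\}$, in the product order which project to simplices of $B$. This is a flag PL ball. Mark it by $\Gamma\times I$ and the pullback of $\LL$. Then $h$ is unchanged and $f_0$ is doubled.

Collapsing prisms in order of decreasing dimension gives $B\times I\searrow(B\times0)\cup(\theta\times I)$. Let $v_1<\dots<v_k$ be the vertices of $\theta$. Delete $(v_1,1),\dots,(v_{k-1},1)$ in turn; each $(v_i,1)$ is then dominated by $(v_i,0)$. What remains is $B\times0$ with the simplex $\theta_1=(\theta\times0)(v_k,1)$ attached. Hence $(B\times I)'\searrow^1\theta_1'$. The $k\ge3$ facets of $\theta\times I$ lie in the boundary of $B\times I$ and miss $\Gamma\times I$. We take $\theta_1$ and any other one as the new $\theta$ and $\theta^*$.

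At the end $f_0(\Gamma)=2^{d-1}r<r^2\le h(B,\Gamma)$.
\end{proof}

A compact polyhedron is \textit{collapsible} if it has a collapsible triangulation. We can now prove the main result.

\begin{teo}\label{main}
For every $d\ge3$ there is a constant $c_d>0$ with the following property. Every collapsible polyhedron of dimension $d$ has flag triangulations $K$, with an arbitrarily large number $N$ of simplices, such that
\begin{enumerate}
\item[(a)] $K'$ is $1$-collapsible, and
\item[(b)] every discrete Morse function on $K$ has at least $c_dN$ critical edges.
\end{enumerate}
\end{teo}
\begin{proof}
Let $K_0$ be a collapsible triangulation of the polyhedron. After a barycentric subdivision we may assume that it is flag. The first $d$-simplex removed in a collapse of $K_0$ is removed together with a $(d-1)$-face $\sigma_0$, and this face is already free in $K_0$. Give $K_0$ the marking with $\Gamma_0=\emptyset$ and constant coefficients.

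Let $B$ be as in Proposition \ref{dball}. Form $K_m$ by gluing a new copy of $B$ to $K_{m-1}$, identifying $\theta$ with $\sigma_{m-1}$. Let $\sigma_m$ be the new copy of $\theta^*$, which is a free face of $K_m$. Let $\Gamma_m$ be the union of the $m$ copies of $\Gamma$. Gluing flag complexes along a simplex gives a flag complex, so $K_m$ is flag.

Let $\tau$ be the $d$-simplex of $K_{m-1}$ containing $\sigma_{m-1}$. Both $\tau$ and $\tau\cup B$ are PL $d$-balls. Both contain the $(d-1)$-ball $\partial\tau\ominus\sigma_{m-1}$ in their boundary, and they meet the rest of the complex only there. The identity of this $(d-1)$-ball extends to a PL homeomorphism $\tau\cup B\to\tau$. Thus all the $K_m$ triangulate the same polyhedron.

We have $K_m'\searrow^1K_{m-1}'\searrow^1\cdots\searrow^1K_0'$, and $K_0'$ is $1$-collapsible. This proves (a). By Lemma \ref{glue}(a),
\[
h(K_m,\Gamma_m)-f_0(\Gamma_m)\ge m\big(h(B,\Gamma)-f_0(\Gamma)\big)\ge m.
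\]
By Proposition \ref{bound}, every discrete Morse function on $K_m$ has at least $m$ critical edges. If $B$ has $N_B$ simplices, then $K_m$ has at most $2mN_B$ simplices for large $m$. We may take $c_d=1/(2N_B)$.
\end{proof}

The order of growth in (b) is clearly the largest possible. The range of polyhedra is also optimal.

\begin{coro}\label{range}
For a compact polyhedron $X$ the following are equivalent.
\begin{enumerate}
\item[(i)] $X$ has a non-collapsible triangulation with $1$-collapsible barycentric subdivision.
\item[(ii)] $X$ has a non-collapsible triangulation with non-evasive barycentric subdivision.
\item[(iii)] $X$ is collapsible and $\dim X\ge3$.
\end{enumerate}
\end{coro}
\begin{proof}
Clearly (i) implies (ii), and (iii) implies (i) by Theorem \ref{main}. If $K$ is as in (ii), then $K'$ is a collapsible triangulation of $X$. Moreover $\dim K\ge3$, since in dimension at most two the collapsibility of $K'$ implies that of $K$ \cite[Prop. 5.1]{Ada}.
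\end{proof}

\begin{obs}
By \cite[Thm. 5.10]{BM}, $K'$ is $1$-collapsible if and only if the face poset of $K$ is a collapsible finite space. So a non-collapsible ball can have a collapsible face poset, in every dimension $d\ge3$.
\end{obs}

\section{The other two implications}\label{other}

Throughout this section $K$ is the marked ball of Section \ref{ball} with $r=5$, so that $h(K,\Gamma)>f_0(\Gamma)$. We first show that this inequality restricts the order in which the vertices of $K'$ can be deleted. Then we attach complexes to $K$ which exploit the restriction.

\begin{defi}
An \textit{enlargement} of $K$ is a complex $L\supseteq K$, marked by $\Gamma$ and an extension of $\LL$, such that:
\begin{enumerate}
\item[(i)] $h(L,\Gamma)>f_0(\Gamma)$;
\item[(ii)] for each edge $\e$ of $\Gamma$ we have $\lk_L(\e)=C_\e\cup E_\e$, where $E_\e$ is disjoint from $\Gamma$, meets $C_\e$ in at most one vertex, and $\LL$ is constant on $E_\e$.
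\end{enumerate}
\end{defi}

When speaking of deletions in $L'$, we identify its vertices with the simplices of $L$.

\begin{lema}\label{lock}
Let $L$ be an enlargement of $K$. Suppose that $L'$ is reduced to a point by deleting vertices with contractible links. Then there is an edge $\e$ of $\Gamma$ whose two ends are deleted before any of the simplices of $\e C_\e$ containing $\e$.
\end{lema}
\begin{proof}
Suppose that there is no such edge. We carry a marking $(\Delta,\LL)$ of the current complex $X$ through the process, starting with $\Delta=\Gamma'$. At each deletion we restrict the marking. In addition we modify it as follows.

Given $\e$, let $\sigma$ be the first simplex of $\e C_\e$ containing $\e$ to be deleted. Right after this deletion, some end of $\e$ is still present. If $\sigma\ne\e$, let $O$ be the open star of $\hat\e$ in $X$ at that moment. The space $O-|\Delta|$ has the homotopy type of a subcomplex of $\lk_L(\e)'$ which misses a vertex of $C_\e'$. By (ii), $\LL$ is constant on $O-|\Delta|$, so it extends over $O$. Replace $\Delta$ by $\Delta\smallsetminus\hat\e$. This adds the set $O\cap|\Delta|$ to $|X|-|\Delta|$. That set is a non-compact interval, so its $H^0_c$ vanishes, and by \eqref{les} the number $h(X,\Delta)$ does not decrease.

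Now consider the deletion of a vertex $p$, with open star $O$ and contractible link $\Lambda$. The number $h$ drops by at most $\dim H^1_c(O-|\Delta|;\LL)$. If $p\notin\Delta$, this group is $\widetilde H^0(\Lambda)=0$. If $p\in\Delta$, then
\[
O-|\Delta|\cong(|\Lambda|-|\lk_\Delta(p)|)\times\mathbb R,
\]
and the group is $H^0_c(|\Lambda|-|\lk_\Delta(p)|;\LL)$. As $\Lambda$ is connected, this has dimension at most $1$, and it vanishes if $p$ has a neighbour in $\Delta$.

A vertex $\hat\e$ which is still in $\Delta$ when it is deleted has such a neighbour, namely an end of $\e$. Therefore $h$ drops only at vertices of $\Gamma$, and by at most $1$ each time. Since $h=0$ at the end, this contradicts (i).
\end{proof}

We need a collapsible $2$-complex with only one free edge. Such complexes go back to Hachimori \cite{Hac}; see also \cite{ABL}. Take the complex with triangles
\[
125,\ 126,\ 127,\ 134,\ 145,\ 167,\ 234,\ 235,\ 236,\ 247,\ 356,\ 457,\ 567.
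\]
Its only free edge is $13$. It collapses to a tree through the edges
\[
13,\ 14,\ 34,\ 15,\ 45,\ 24,\ 25,\ 57,\ 27,\ 35,\ 67,\ 36,\ 16,
\]
in this order. Let $Z$ be obtained from it by starring $457$ at a new vertex $8$. Then $Z$ is pure and collapsible, its only free edge is $13$, and $8$ is adjacent to neither $1$ nor $3$.

\begin{obs}\label{surf}
Let $S$ be a disc and $Y$ one of its vertices, or let $S$ be an annulus and $Y$ one of its boundary circles. Glue copies of $Z$, by their free edges, to pairwise disjoint edges lying in the interior of $S$. The resulting complex collapses to $Y$. Indeed, these edges do not separate $S$, so the triangles of $S$ can be removed through other edges, none of them in $Y$. Then the triangles of the copies of $Z$ can be removed. The remaining graph deformation retracts to $Y$, and hence collapses to it.
\end{obs}

\begin{prop}\label{sharp}
There is a $3$-dimensional complex whose barycentric subdivision is $2$-collapsible but not $1$-collapsible.
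\end{prop}
\begin{proof}
For each edge $\e$ of $\Gamma$ choose a vertex $x_\e\in C_\e$. Take a new copy of $Z$ and identify its vertex $3$ with $x_\e$. Form the simplicial wedge (cf. \cite{PB})
\[
H_\e=\e\,\lk_Z(1)\ \cup\ \partial\e\,(Z\smallsetminus1).
\]
The link in $H_\e$ of either end of $\e$ is a copy of $Z$, and the deletion of that end is a cone. Thus $H_\e$ is collapsible and pure of dimension $3$. Its only free triangle is $\tau_\e=\e x_\e$, which is also its intersection with $K$. By Lemma \ref{glue}(b), $L=K\cup\bigcup H_\e$ is an enlargement.

By Remark \ref{surf}, the links of the upper vertices in $L$ are collapsible. Theorems \ref{bm}(a) and \ref{split} give $L'\searrow^2(L_W)'$. The complex $L_W$ consists of $K_W$, the $H_\e$ with $\e$ lower, and a copy of $Z$ glued by its free edge to $\hat\e x_\e$ for each upper $\e$. We collapse it as in Proposition \ref{collapse}, with two changes.

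In Step 1, the annulus in the link of $u^-$ carries a copy of $Z$, and Remark \ref{surf} applies. Afterwards the remainder of $H_{e^-}$ is the cone $v^-(Z\smallsetminus1)$, which we collapse to the edge $v^-x_{e^-}$. In Step 2, we collapse the link of the center $\hat\e$ in the plug to $x_\e$. Then, instead of removing $\hat\e$ with the edge $\hat\e x_\e$, we collapse the copy of $Z$ to $x_\e$. Hence $L_W$ is collapsible and $L'$ is $2$-collapsible.

Suppose now that $L'$ is $1$-collapsible. Let $\e$ be given by Lemma \ref{lock}, and let $\alpha$ be the first simplex of $H_\e$ to be deleted. Then $\alpha\neq\tau_\e$. The link of $\hat\alpha$ at that moment is the join of $(\partial\alpha)'$ with the order complex $\Lambda$ of the surviving simplices which properly contain $\alpha$. By Theorem \ref{bm}(c), $\Lambda$ is strong collapsible.

Since $H_\e$ meets the rest of $L$ in $\tau_\e$, sending the simplices outside $H_\e$ to $\tau_\e$ is order preserving. This defines a retraction of $\Lambda$ onto $\lk_{H_\e}(\alpha)'$. By Theorem \ref{bm}(b) and (d), $\lk_{H_\e}(\alpha)$ is strong collapsible.

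This is impossible. If $\alpha$ is a tetrahedron or a triangle, the link is empty or disconnected. If $\alpha$ is an edge, the link is a graph with at least one edge and at most one leaf, so it is not a tree. If $\alpha$ is a vertex, the link is a pure $2$-complex with at most one free edge, whereas a dominated vertex of a pure $2$-complex lies in at least two free edges.
\end{proof}

For the last construction we use Chillingworth's theorem: every linear subdivision of a collapsible complex of dimension at most three is collapsible \cite{Chi}.

\begin{prop}\label{flat}
There is a $3$-dimensional complex whose barycentric subdivision is collapsible and evasive.
\end{prop}
\begin{proof}
Let $K^*$ be obtained by starring $K$ at its upper edges. We claim that $K^*$ collapses to a tree $T\subseteq K$ which contains all the vertices of $\Gamma$, no edge of $\Gamma$, and an edge $c_\e$ of each circle $C_\e$.

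The link of an upper vertex in $K^*$ is a disc, and we collapse it to a vertex of $M$. This leaves $K_W$ with one pendant edge for each upper vertex. Now follow the proof of Proposition \ref{collapse}, continuing from $\theta$ to a point, but omit every elementary collapse which removes a vertex of $K$. These omissions do not affect the other collapses. The lower edges of $\Gamma$ disappear in Step 1 and the centers of the plugs in Step 2. All but one of the edges of each $C_{e^+}$ survive. In Step 3, choose an edge $c_{e^-}$ in each $C_{e^-}$, and collapse the cone with apex $v^-$ only to the cone over $(\partial A^-_v\times\{0\})\cup\bigcup_{e\ni v} c_{e^-}$. Then remove each triangle $v^-c_{e^-}$ through an edge containing $v^-$, and proceed as before. We end with a contractible graph, which proves the claim.

For each $\e$, glue a copy $Z_\e$ of $Z$ to $K$, identifying $13$ with $c_\e$ and $8$ with an end of $\e$. The complex $T\cup\bigcup Z_\e$ collapses to a graph $\Theta$. With a new vertex $p$, put
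\[
\Xi=T\cup\bigcup Z_\e\cup p\Theta,\qquad L=K\cup\Xi.
\]
Then $\Xi\searrow p\Theta$ and $\Xi\cap K=T$. The system $\LL$ is constant on $|T|-|\Gamma|$, whose components are contractible. By Lemma \ref{glue}(b), $L$ is an enlargement. Moreover $K^*\cup\Xi\searrow\Xi$, so $K^*\cup\Xi$ is collapsible. No simplex of $L$ contains two upper edges, so $L'$ is a linear subdivision of $K^*\cup\Xi$. Hence $L'$ is collapsible.

Suppose that $L'$ is non-evasive. Let $\e$ be given by Lemma \ref{lock}, and let $\alpha$ be the first simplex of $Z_\e$ to be deleted. Since $Z_\e$ contains an end of $\e$, the tetrahedron $\e c_\e$ is still present at that moment. The link of $\hat\alpha$ is the join of $(\partial\alpha)'$ with the order complex $\Lambda$ of the surviving simplices which properly contain $\alpha$. So $\Lambda$ must be acyclic.

However, the triangles of $Z_\e$ are maximal in $L$. If $\alpha$ is a triangle, $\Lambda$ is empty. If $\alpha$ is an edge, $\Lambda$ has an isolated vertex and at least one other vertex; for $\alpha=c_\e$ the latter is $\e c_\e$. If $\alpha$ is a vertex, its link in $Z_\e$ has at most one leaf and therefore contains a cycle. This gives a cycle in $\Lambda$ made of maximal edges. In each case we have a contradiction.
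\end{proof}

Theorem \ref{three} and the last two propositions, together with \cite[Prop. 5.1]{Ada}, give the following

\begin{teo}
The four conditions in \eqref{chain} are equivalent for complexes of dimension at most two. For complexes of dimension three, none of the three implications can be reversed.
\end{teo}

A non-evasive complex of dimension three is $2$-collapsible, so this accounts for all the levels of the hierarchy in that dimension. Our arguments do not separate the higher levels.

\begin{ques}
Is there, for every $n\ge3$, a complex whose barycentric subdivision is $n$-collapsible but not $(n-1)$-collapsible?
\end{ques}

\end{document}
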